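\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\Large Concentration of Arbitrary Read-$k$ Families Under Negative Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a read-$k$ family of functions, each underlying random variable is read by at most $k$ of the functions. When the variables are independent, the sum of such a family obeys a Chernoff bound with the exponent divided by $k$. Under negative dependence, such bounds were known for supermodular or submodular functions, for one tail, and around the mean of an independent copy (\cite{DLLSV25}). We remove all three restrictions under negative regression: the sum of \emph{any} bounded read-$k$ family satisfies a two-sided Bernstein inequality around its true mean, with the exponent divided by $O(k)$. For strongly Rayleigh measures, and more generally under the stochastic covering property, we prove the inequalities of Shearer and Finner with $k$ replaced by $2k$. This gives the full relative-entropy tail bound, and the factor $2k$ is optimal. We give applications to random spanning trees, determinantal processes, balls and bins, and sparse reconstruction.
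\end{abstract}

\section{Introduction}

Many quantities in the analysis of randomized algorithms are sums of local statistics. We are given random variables $X_1,\ldots,X_m$ and study $Y=\sum_{j=1}^nY_j$, where $Y_j$ depends only on the variables in a set $P_j\subseteq[m]$. The family is \emph{read-$k$} if no index lies in more than $k$ of the sets. For independent $X_i$, Gavinsky, Lovett, Saks and Srinivasan~\cite{GLSS15} proved that $Y$ satisfies the Chernoff--Hoeffding bound with the exponent divided by $k$. The strength of their theorem is that it asks nothing else. The functions need not be monotone, the sets may be huge, and $m$ does not appear in the bound.

Dependent rounding, random spanning trees and occupancy problems produce variables that are negatively dependent rather than independent. Linear functions of such variables are as concentrated as in the independent case~\cite{PS97,DR98}. Duppala, Li, Luque, Srinivasan and Valieva~\cite{DLLSV25} began the study of read-$k$ families in this setting. Under a weak condition called 1-negative association, they bounded the upper tail for supermodular functions and the lower tail for submodular functions. Their method compares $X$ with a vector of independent copies, so their bounds are centered at the mean of $Y$ under independence. That mean can be far from $\E[Y]$, and for general functions no such comparison holds. This leaves the basic question of whether the read-$k$ theorem itself survives negative dependence.

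We show that it does under negative regression. Definitions are collected in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:nr}
Let $X_1,\ldots,X_m$ take finitely many real values and satisfy negative regression. Let $Y_1,\ldots,Y_n$ be any read-$k$ family of these variables, and write $Y=\sum_jY_j$ and $V=\sum_j\Var(Y_j)$. Then $\Var(Y)\le 60kV$. If each $Y_j$ takes values in $[0,1]$, then for all $t>0$,
$$\Pr[Y\ge\E[Y]+t],\quad \Pr[Y\le\E[Y]-t]\ \le\ \exp\left(-\frac{t^2}{360\,k\,(V+t)}\right).$$
\end{theorem}

The best-known examples of negatively dependent binary variables are strongly Rayleigh, and so have the stochastic covering property. For them we determine the exact cost of the dependence. Below, $D(\cdot\|\cdot)$ is relative entropy and $\nu_P$ is the marginal of $\nu$ on the coordinates in $P$.

\begin{theorem}\label{thm:scp}
Let $X\in\{0,1\}^m$ have a law $\mu$ with the stochastic covering property, and let each index lie in at most $k$ of the sets $P_1,\ldots,P_n$.
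\begin{enumerate}
\item[(a)] For all non-negative functions $F_j$ of $X_{P_j}$, we have $\E\big[\prod_jF_j\big]\le\prod_j\E\big[F_j^{2k}\big]^{1/(2k)}$.
\item[(b)] For every distribution $\nu$, we have $\sum_jD(\nu_{P_j}\|\mu_{P_j})\le 2k\cdot D(\nu\|\mu)$.
\item[(c)] If $Y_j=f_j(X_{P_j})\in[0,1]$ and $p=\frac1n\sum_j\E[Y_j]$, then for $0\le q'<p<q\le1$,
$$\Pr\Big[\sum_jY_j\ge qn\Big]\le\exp\Big(-\frac{n}{2k}D(q\|p)\Big),\qquad
\Pr\Big[\sum_jY_j\le q'n\Big]\le\exp\Big(-\frac{n}{2k}D(q'\|p)\Big).$$
\end{enumerate}
For every $k$, the factor $2k$ is optimal in all three parts, even for random spanning trees.
\end{theorem}

We comment on the scope of these results. First, $V\le\E[Y]$ when $Y_j\in[0,1]$. Theorem~\ref{thm:nr} therefore bounds $\Pr[|Y-\E[Y]|\ge\delta\E[Y]]$ by $2\exp(-\Omega(\delta^2\E[Y]/k))$ for $\delta\le1$, with no dependence on $m$, $n$, the sizes of the sets, or the marginals. Second, a hypothesis stronger than that of \cite{DLLSV25} is needed. Under 1-negative association even a read-1 family can deviate from its mean by $\Omega(n)$ with constant probability (Appendix~\ref{app}). We make no claim about negative association. Third, Theorem~\ref{thm:nr} falls short of Theorem~\ref{thm:scp} in two ways: we do not expect its constants to be sharp, and for $t\gg V$ it lacks the extra logarithm of a Poisson tail. Whether part (a) holds under negative regression alone remains open.

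\paragraph{Techniques.}
The proof of Theorem~\ref{thm:nr} has three steps, and only the first uses negative dependence.

We start with disjoint sets $P_j$. Negative regression says that the cross-covariance operator of the blocks sends increasing functions to decreasing ones. A Perron--Frobenius argument then shows that positive correlation among arbitrary functions can be no stronger than negative correlation, which is limited because variances are non-negative. This gives $\Var(Y)\le2V$.

Next we allow overlaps. Coloring the sets would lose a factor depending on their sizes, so we argue differently. If a sparse random set of coordinates explains too much of the variance of some function, then a union of independent copies of it explains half of the variance while still being sparse. Five such unions overlap in a much sparser set. Conditioning on the overlap produces disjoint blocks that contradict the first step.

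Finally, we pass from variances to exponential moments. We consider a family that maximizes the ratio between the two sides of the desired inequality. Induction and the first-order conditions bound its entropy by its pairwise covariances, and the variance bound then forces it to be constant.

Theorem~\ref{thm:scp} is proved by showing that the Lipschitz constant of an extremal function is zero. This idea is due to Caputo, M\"unch and Salez~\cite{CMS24} and Caputo and Salez~\cite{CS24}. The general theorem of \cite{CS24}, combined with our Claim~\ref{cl:coupling}, would give the factor $4k$. We adapt their argument to reach $2k$.

\paragraph{Applications.}
Let $T$ be a random spanning tree of a connected graph, drawn with probability proportional to the product of its edge weights. Choose any $n$ vertices, and for each chosen vertex $v$ let $Y_v\in[0,1]$ depend on the edges of $T$ at $v$. For instance, $Y_v$ may indicate that $v$ is a leaf or has odd degree. This family is read-2, so the two tails of $\sum_vY_v$ are at most $\exp(-nD(q\|p)/4)$ and $\exp(-nD(q'\|p)/4)$, whatever the degrees and the size of the graph. Theorem~\ref{thm:scp} applies in the same way to the output of Srinivasan's dependent rounding~\cite{Sri01}, which is strongly Rayleigh~\cite{BJ12}.

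For a determinantal process on $\mathbb Z^d$ with Hermitian kernel, consider $n$ distinct translates of a $[0,1]$-valued function of a finite window $A$. They form a read-$|A|$ family. By Theorem~\ref{thm:scp} and Pinsker's inequality, their average is within $\epsilon$ of its mean except with probability $2\exp(-\epsilon^2n/|A|)$. No decay of the kernel is required.

When balls are thrown into bins independently, each with its own distribution, the loads satisfy negative regression~\cite{DR98}. Theorem~\ref{thm:nr} covers every read-$k$ family of functions of the loads, with no dependence on the number of balls.

Our bounds also rule out \emph{sparse reconstruction} in the sense of Galicza and Pete~\cite{GP20,GP24}. Under negative regression, a random set that contains each coordinate with probability at most $\delta$ explains only an $O(\delta)$ fraction of the variance of any function (Corollary~\ref{cor:clue}).

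\paragraph{Related Work.}
For independent variables, parts (a) and (b) of Theorem~\ref{thm:scp} hold with $k$ in place of $2k$, and are the inequalities of Finner~\cite{Fin92} and Shearer~\cite{CGFS86}. The two forms are dual in general~\cite{CC09}. A loss of exactly $2$ was discovered by Carlen, Lieb and Loss for the sphere and for uniform permutations~\cite{CLL04,CLL06}; see \cite{CS24} for versions with blocks. For single coordinates of a strongly Rayleigh measure, part (b) is a form of entropic independence~\cite{AJKPV22}. Saks, Srinivasan and Valieva~\cite{SSV26} extend the read-$k$ theorem in a different direction, to limited independence.

Lipschitz functions of binary variables are known to concentrate under the stochastic covering property~\cite{PP14,AP22} and under negative regression~\cite{GV18}. For a read-$k$ sum, the bound of \cite{GV18} gives deviations of order $k\sqrt m$. Our scale $\sqrt{kV}$ is never larger, and it is much smaller when the sets are large or the statistics are rarely non-zero. Martingale bounds of this kind do not see the structure of the sets $P_j$.

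Our third step is related to results that derive concentration from spectral information about all conditional distributions. See \cite{DH24} for high-dimensional expanders, Das, Hopkins, Ray and Tung~\cite{DHRT26} for an optimal Chernoff bound for vertex functions on them, and \cite{ETR26} for a passage from spectral to entropic independence. We claim no novelty for this principle in the case of single coordinates. We give a short direct proof because we need it for overlapping sets and with the variances retained. The use of unions of independent copies in our second step is in the spirit of the passage from partial to full reconstruction in \cite{GP24}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X=(X_1,\ldots,X_m)$ has finite support in $\R^m$, and vectors are ordered coordinatewise. We write $X_P=(X_i)_{i\in P}$ and $\E_P[f]=\E[f\mid X_P]$. Functions of $X_P$ are regarded as functions on the support of $X_P$. A \emph{pinning} of $X$ is its law conditioned on an event $\{X_W=w\}$ of positive probability, where $W$ may be empty. A pinning of a pinning is again a pinning. Logarithms are natural, and for numbers $p,q\in[0,1]$ we write $D(q\|p)$ for the relative entropy of the corresponding Bernoulli laws.

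\subsection{Notions of Negative Dependence}

\paragraph{Negative Regression.} The vector $X$ satisfies negative regression if
$$\E[f(X_I)\mid X_J=a]\ge\E[f(X_I)\mid X_J=b]$$
whenever $I,J\subseteq[m]$ are disjoint, $f:\R^I\to\R$ is non-decreasing, and $a\le b$ lie in the support of $X_J$. It is enough for $f$ to be non-decreasing on the support of $X_I$. Indeed, such an $f$ extends monotonically: at a point $x$, take its maximum over the support points below $x$, or $\min f$ if there are none. The property passes to every pinning, since the pinned coordinates can be added to $J$.

\paragraph{Stochastic Covering.} Let $X\in\{0,1\}^m$, and write $e_i$ for the $i$th unit vector. Following \cite{PP14}, $X$ has the stochastic covering property if the following holds whenever $a$ and $a+e_i$ lie in the support of some $X_S$. The conditional laws of $X_{[m]\setminus S}$ given $X_S=a$ and given $X_S=a+e_i$ have a coupling $(Z,Z')$ in which $Z-Z'$ is always zero or a unit vector. A binary vector with negative regression and a constant number of ones has this property, as any monotone coupling of the two laws shows.

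\paragraph{Strong Rayleigh.} A binary vector is strongly Rayleigh if $\E[\prod_iz_i^{X_i}]\ne0$ whenever all $z_i$ have positive imaginary part. Weighted spanning trees and determinantal measures with Hermitian kernels are examples~\cite{BBL09}. Strongly Rayleigh vectors have the stochastic covering property~\cite{PP14}.

\subsection{Read-$k$ Families}

\begin{definition}
Sets $P_1,\ldots,P_n\subseteq[m]$ are \emph{read-$k$} if every index belongs to at most $k$ of them. In that case, any real functions $Y_j=f_j(X_{P_j})$ form a \emph{read-$k$ family}.
\end{definition}

Our variance bounds come in two equivalent forms.

\begin{claim}\label{cl:dual}
For any sets $P_1,\ldots,P_n$ and any $\kappa>0$, the following are equivalent:
\begin{align}
\Var\Big(\sum_jg_j\Big)&\le\kappa\sum_j\Var(g_j)&&\text{for all functions $g_j$ of $X_{P_j}$,}\label{eq:primal}\\
\sum_j\Var(\E_{P_j}[f])&\le\kappa\Var(f)&&\text{for all functions $f$ of $X$.}\label{eq:dual}
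\end{align}
\end{claim}
\begin{proof}
Restrict to functions of mean zero, with the $L^2$ inner product. The maps $(g_j)_j\mapsto\sum_jg_j$ and $f\mapsto(\E_{P_j}[f])_j$ are adjoint, so they have the same operator norm.
\end{proof}

\section{Read-$k$ Chernoff Bounds}

\subsection{Functions of Disjoint Blocks}

We begin with the variance of a read-1 family. The functions in the next lemma are arbitrary; monotone functions appear only in the proof.

\begin{lemma}\label{lem:disjoint}
If $X$ satisfies negative regression and $P_1,\ldots,P_n$ are disjoint, then \eqref{eq:primal} holds with $\kappa=2$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the space of tuples $g=(g_1,\ldots,g_n)$ in which $g_j$ is a mean-zero function of $X_{P_j}$, with inner product $\langle g,g'\rangle=\sum_j\E[g_jg'_j]$. Define an operator $T$ on $\mathcal H$ by
$$(Tg)_j=-\sum_{l\ne j}\E_{P_j}[g_l].$$
Then $\langle Tg,g'\rangle=-\sum_{l\ne j}\E[g_lg'_j]$, so $T$ is self-adjoint, and
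$$\Var\Big(\sum_jg_j\Big)=\langle g,g\rangle-\langle g,Tg\rangle.$$
The left side is non-negative, so every eigenvalue of $T$ is at most $1$. It remains to show that every eigenvalue is at least $-1$.

Let $\mathcal C\subseteq\mathcal H$ be the closed cone of tuples whose components are all non-decreasing. We use three properties of $\mathcal C$.

First, $T\mathcal C\subseteq\mathcal C$. If $g_l$ is non-decreasing and $l\ne j$, then $\E_{P_j}[g_l]$ is non-increasing by negative regression.

Second, $\mathcal C$ spans $\mathcal H$. The tuple $\sigma$ with $\sigma_j=\sum_{i\in P_j}(X_i-\E[X_i])$ is strictly increasing in each component. As the support is finite, for any $g$ both $M\sigma$ and $g+M\sigma$ lie in $\mathcal C$ when $M$ is large.

Third, $Tg=0$ whenever $g\in\mathcal C\cap(-\mathcal C)$. Fix $l\ne j$ and write $P_j=\{i_1,\ldots,i_s\}$. Two values of $(X_{i_1},\ldots,X_{i_t})$ that agree in their first $t-1$ entries are comparable. Negative regression, applied to both $g_l$ and $-g_l$, shows that $g_l$ has the same conditional expectation given either value. Hence
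$$\E[g_l\mid X_{i_1},\ldots,X_{i_t}]=\E[g_l\mid X_{i_1},\ldots,X_{i_{t-1}}]\qquad(1\le t\le s),$$
and so $\E_{P_j}[g_l]=\E[g_l]=0$.

Now suppose that the smallest eigenvalue of $T$ is $-\rho$ with $\rho>1$, and let $\Pi$ be the orthogonal projection onto its eigenspace. All other eigenvalues have absolute value less than $\rho$. Thus for $g\in\mathcal C$, as $t\to\infty$,
$$(T/\rho)^{2t}g\to\Pi g\qquad\text{and}\qquad(T/\rho)^{2t+1}g\to-\Pi g.$$
By the first property, both limits lie in $\mathcal C$. By the third, $-\rho\,\Pi g=T\Pi g=0$. So $\Pi$ vanishes on $\mathcal C$, and by the second property it vanishes on $\mathcal H$. This is a contradiction.
\end{proof}

\subsection{From Disjoint to Overlapping Blocks}

A random set $P\subseteq[m]$, independent of $X$, is \emph{$\delta$-sparse} if $\Pr[i\in P]\le\delta$ for every $i$. We allow any $\delta>0$. Let $\Lambda(X)$ be the least constant such that
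\begin{equation}\label{eq:Lambda}
\sum_{A\subseteq[m]}\Pr[P=A]\cdot\Var(\E_A[f])\le\Lambda(X)\,\delta\,\Var(f)
\end{equation}
for all $\delta>0$, all $\delta$-sparse $P$, and all $f$. This constant is finite: the left side is at most $\Pr[P\ne\emptyset]\Var(f)$, so $\Lambda(X)\le m$. The next lemma bounds it using only a fixed number of disjoint blocks.

\begin{lemma}\label{lem:overlap}
Let $r\ge2$ be an integer and $0<\theta<r$. Suppose that under every pinning of $X$, any $r$ disjoint sets satisfy \eqref{eq:primal} with $\kappa=\theta$. Then for every $K\ge1$ with $rK/(K+1)>\theta$,
$$\Lambda(X)\le C:=\binom r2\cdot\frac{(r-\theta)K^2}{rK/(K+1)-\theta}.$$
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(X)$ and fix a $\delta$-sparse set $P$. The operator $Q=\sum_A\Pr[P=A]\,\E_A$ is an average of orthogonal projections. Let $\gamma\in[0,1]$ be its largest eigenvalue on mean-zero functions. The left side of \eqref{eq:Lambda} is at most $\gamma\Var(f)$, so it suffices to prove
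\begin{equation}\label{eq:self}
(\gamma/\delta)^2\le C\Lambda .
\end{equation}
Indeed, taking the supremum over $P$ and $\delta$ then gives $\Lambda^2\le C\Lambda$, and $\Lambda$ is finite.

We may assume $\gamma>0$. Let $f$ be a mean-zero eigenfunction for $\gamma$ with $\|f\|_2=1$, and put $h(A)=\|\E_A[f]\|_2^2$. The function $h$ is non-decreasing in $A$. In the rest of this proof, $\mathbf E$ denotes expectation over random sets only.

\emph{Amplification.} Let $N=\lfloor K/\gamma\rfloor\ge1$, let $A_1,\ldots,A_N$ be independent copies of $P$, and let $U$ be their union. The function $g=\sum_s\E_{A_s}[f]$ depends only on $X_U$. Therefore
$$h(U)\ge2t\langle f,g\rangle-t^2\|g\|_2^2\qquad\text{for all }t\in\R.$$
Since $Qf=\gamma f$ and the copies are independent,
$$\mathbf E\langle f,g\rangle=N\gamma,\qquad\mathbf E\|g\|_2^2=N\gamma+N(N-1)\gamma^2.$$
Taking expectations and choosing the best $t$, we obtain
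\begin{equation}\label{eq:amp}
\mathbf E\,h(U)\ge\frac{N\gamma}{1+(N-1)\gamma}\ge\frac K{K+1}.
\end{equation}
The last inequality rearranges to $(N+K)\gamma\ge K$, which holds because $K\ge1$ and $(N+1)\gamma>K$. Also, $U$ is $u$-sparse with $u=K\delta/\gamma$.

\emph{Removing the overlaps.} Let $U_1,\ldots,U_r$ be independent copies of $U$, and let $W$ be the set of indices lying in at least two of them. Then $W$ is $\binom r2u^2$-sparse, so by the definition of $\Lambda$,
\begin{equation}\label{eq:W}
\mathbf E\,h(W)\le\Lambda\binom r2u^2.
\end{equation}
Fix the sets. The sets $U_s\setminus W$ are disjoint, so by hypothesis and Claim~\ref{cl:dual} they satisfy \eqref{eq:dual} with $\kappa=\theta$ under each pinning of $X_W$. Averaging over the value of $X_W$ gives
$$\sum_{s=1}^r\big(h(U_s\cup W)-h(W)\big)\le\theta\big(1-h(W)\big).$$
By monotonicity of $h$, this implies $\sum_sh(U_s)\le\theta+(r-\theta)h(W)$. Now take expectations and use \eqref{eq:amp} and \eqref{eq:W}:
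$$\frac{rK}{K+1}\le\theta+(r-\theta)\,\Lambda\binom r2K^2\Big(\frac\delta\gamma\Big)^2.$$
This is \eqref{eq:self}.
\end{proof}

\begin{corollary}\label{cor:var}
If $X$ satisfies negative regression, then $\Lambda(X)\le60$. Under every pinning of $X$, any read-$k$ sets satisfy \eqref{eq:primal} with $\kappa=60k$.
\end{corollary}
\begin{proof}
Pinnings inherit negative regression, so Lemma~\ref{lem:disjoint} gives the hypothesis of Lemma~\ref{lem:overlap} with $\theta=2$. Taking $r=5$ and $K=1$ yields $C=60$. If $P_1,\ldots,P_n$ are read-$k$, then a uniformly random one of them is $(k/n)$-sparse, so \eqref{eq:Lambda} becomes \eqref{eq:dual} with $\kappa=60k$. Claim~\ref{cl:dual} gives \eqref{eq:primal}, and the same reasoning applies to each pinning.
\end{proof}

\subsection{Proof of Concentration Under Negative Regression}

We now turn the variance bound into a bound on exponential moments. Call a positive function $G$ \emph{flat} if $\max G\le e\cdot\min G$. The next lemma is a Finner inequality for flat functions.

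\begin{lemma}\label{lem:mgf}
Let $\kappa\ge1$, and suppose that $P_1,\ldots,P_n$ satisfy \eqref{eq:primal} under every pinning of $X$. Put $\lambda=3\kappa$. Then all flat functions $G_j$ of $X_{P_j}$ satisfy
$$\E\Big[\prod_jG_j^{1/\lambda}\Big]\le\prod_j\E[G_j]^{1/\lambda}.$$
\end{lemma}
\begin{proof}
We induct on $n$, the case $n=0$ being trivial. The hypothesis passes to pinnings, and it passes to subfamilies by setting some of the $g_j$ to zero. Flat functions remain flat under a pinning.

By homogeneity we may assume $\E[G_j]=1$ for all $j$. Such tuples of flat functions form a compact set, on which we choose a maximizer of $R=\E[\prod_jG_j^{1/\lambda}]$. The constant tuple shows that $R\ge1$. We will prove that every $G_j$ is constant, so that $R=1$.

Fix $j$, and define two functions of $X_{P_j}$:
$$H_j=\E_{P_j}\Big[\prod_{l\ne j}G_l^{1/\lambda}\Big],\qquad S_j=\sum_{l\ne j}\E_{P_j}[G_l-1].$$
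Apply the induction hypothesis to the other $n-1$ functions under each pinning of $X_{P_j}$. Since $\log x\le x-1$, we get
\begin{equation}\label{eq:H}
\lambda\log H_j\le\sum_{l\ne j}\log\E_{P_j}[G_l]\le S_j.
\end{equation}

Next we use maximality. Let $u_j=\min G_j$, and let $y$ be a value of $X_{P_j}$ with $G_j(y)>u_j$. Slightly decreasing $G_j(y)$ keeps $G_j$ flat. After renormalizing, the objective is $\E[G_j^{1/\lambda}H_j]/\E[G_j]^{1/\lambda}$, and it cannot increase. Its partial derivative in $G_j(y)$ at the maximizer is therefore non-negative:
$$\frac{\Pr[X_{P_j}=y]}{\lambda}\Big(G_j(y)^{1/\lambda-1}H_j(y)-R\Big)\ge0.$$
Together with $R\ge1$ and \eqref{eq:H}, this gives $(\lambda-1)\log G_j(y)\le S_j(y)$. Multiplying by $G_j-u_j$ gives an inequality that also holds where $G_j=u_j$:
$$(\lambda-1)(G_j-u_j)\log G_j\le(G_j-u_j)S_j.$$
We take expectations. On the left, $\E[\log G_j]\le0$ by Jensen's inequality. On the right, $\E[S_j]=0$. Hence
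\begin{equation}\label{eq:ent}
(\lambda-1)\,\E[G_j\log G_j]\le\E[(G_j-1)S_j]=\sum_{l\ne j}\Cov(G_j,G_l).
\end{equation}

Since $G_j$ is flat with mean $1$, it is at most $e$. The ratio
$$\frac{x\log x-x+1}{(x-1)^2}=\int_0^1\frac{1-s}{1+s(x-1)}\,ds$$
is decreasing in $x>0$, and at $x=e$ it equals $(e-1)^{-2}>1/3$. Thus $\E[G_j\log G_j]\ge\Var(G_j)/3$. Summing \eqref{eq:ent} over $j$ and applying \eqref{eq:primal}, we find
$$\Big(\kappa-\frac13\Big)\sum_j\Var(G_j)\le\Var\Big(\sum_jG_j\Big)-\sum_j\Var(G_j)\le(\kappa-1)\sum_j\Var(G_j).$$
So all the variances vanish, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nr}]
The variance bound is Corollary~\ref{cor:var}. That corollary also lets us apply Lemma~\ref{lem:mgf} with $\lambda=180k$. We may assume $V>0$. For $0<s<1$, the functions $G_j=\exp(s(Y_j-\E[Y_j]))$ are flat. As $|Y_j-\E[Y_j]|\le1$, the usual Taylor estimate gives
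$$\log\E[G_j]\le\Var(Y_j)\,(e^s-1-s)\le\Var(Y_j)\,\frac{s^2}{2(1-s)}.$$
Markov's inequality and Lemma~\ref{lem:mgf} now yield
$$\Pr[Y-\E[Y]\ge t]\le e^{-st/\lambda}\,\E\Big[\prod_jG_j^{1/\lambda}\Big]\le\exp\left(-\frac1\lambda\Big(st-\frac{Vs^2}{2(1-s)}\Big)\right).$$
With $s=t/(V+t)$, the right side is $\exp\big(-t^2/(2\lambda(V+t))\big)$. The lower tail follows by replacing each $Y_j$ with $1-Y_j$.
\end{proof}

For disjoint sets we can use Lemma~\ref{lem:disjoint} in place of Corollary~\ref{cor:var}, and the constants $60$ and $360$ become $2$ and $12$. Since negative regression entered only through Lemma~\ref{lem:disjoint}, the proof also gives a criterion that applies to any distribution.

\begin{corollary}
Suppose that $X$ satisfies the hypothesis of Lemma~\ref{lem:overlap} for some $r\ge2$ and $0<\theta<r$. Then the conclusions of Theorem~\ref{thm:nr} hold with $60$ and $360$ replaced by $C$ and $6C$, where $C=r(r-1)\big(\frac{r+\theta}{r-\theta}\big)^2$.
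\end{corollary}
\begin{proof}
Take $K=(r+\theta)/(r-\theta)$ in Lemma~\ref{lem:overlap}, apply that lemma to every pinning, and repeat the argument above.
\end{proof}

Cauchy--Schwarz always gives the hypothesis with $\theta=r$. So any uniform improvement on Cauchy--Schwarz for a fixed number of disjoint blocks, valid under all pinnings, implies read-$k$ concentration for every $k$.

\subsection{The Optimal Bound Under Stochastic Covering}

In this subsection $X$ is binary and has the stochastic covering property. Write $d$ for Hamming distance, and $a^i$ for the vector $a$ with coordinate $i$ flipped. We first extend the covering property to any two conditionings. This needs some care, because the points between them may have probability zero.

\begin{claim}\label{cl:coupling}
Let $a,b$ lie in the support of $X_S$. The conditional laws of $X_{[m]\setminus S}$ given $X_S=a$ and given $X_S=b$ can be coupled so that they always differ in at most $d(a,b)$ coordinates.
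\end{claim}
\begin{proof}
We induct on the size of $\Delta=\{i\in S:a_i\ne b_i\}$; the case $\Delta=\emptyset$ is trivial. Suppose first that $a^i$ lies in the support of $X_S$ for some $i\in\Delta$. We couple the laws for $a$ and $a^i$ by stochastic covering, couple those for $a^i$ and $b$ by induction, and compose the two couplings.

Now suppose that no $a^i$ with $i\in\Delta$ lies in the support. Fix $i\in\Delta$ and let $I=(S\setminus\Delta)\cup\{i\}$. The restrictions $a_I$ and $b_I$ differ only at $i$. So the laws of $X$ given $X_I=a_I$ and given $X_I=b_I$ can be coupled to differ at $i$ and at most one other coordinate. With positive probability the first vector equals $a$ on $S$. The second cannot then equal $a^i$ on $S$, so it equals $a'=(a^i)^j$ for some $j\in\Delta\setminus\{i\}$. In particular, $a'$ lies in the support.

Let $J=S\setminus\{j\}$. Neither $a^j$ nor $a^i$ lies in the support. Hence the event $X_J=a_J$ coincides with $X_S=a$, and the event $X_J=a'_J$ coincides with $X_S=a'$. The vectors $a_J$ and $a'_J$ differ only at $i$, so stochastic covering couples these two conditional laws with at most one disagreement outside $J$. That disagreement must be at $j$. Thus $X_{[m]\setminus S}$ has the same law given $a$ as given $a'$, and we apply the induction hypothesis to $a'$ and $b$.
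\end{proof}

We prove a weighted form of parts (a) and (b) of Theorem~\ref{thm:scp}.

\begin{lemma}\label{lem:finner}
Let $\alpha_1,\ldots,\alpha_n>0$ satisfy $\sum_{j:\,i\in P_j}\alpha_j\le1/2$ for every $i$. Then for all non-negative functions $G_j$ of $X_{P_j}$ and all distributions $\nu$,
$$\E\Big[\prod_jG_j^{\alpha_j}\Big]\le\prod_j\E[G_j]^{\alpha_j}\qquad\text{and}\qquad\sum_j\alpha_jD(\nu_{P_j}\|\mu_{P_j})\le D(\nu\|\mu).$$
\end{lemma}
\begin{proof}
For the first inequality, we may assume by continuity that $\beta:=\max_i\sum_{j:\,i\in P_j}\alpha_j<1/2$ and that $G_j=e^{\varphi_j}$ with $|\varphi_j|\le M$ for some $M>0$. Among all such tuples $\varphi$, choose one that maximizes
$$\Phi(\varphi)=\log\E[e^f]-\sum_j\alpha_j\log\E[e^{\varphi_j}],\qquad\text{where }f=\sum_j\alpha_j\varphi_j.$$
It suffices to show that each $\varphi_j$ is constant, since then $\Phi=0$.

Put $\psi_j=\log\E_{P_j}[e^f]$ and $c_j=\log\E[e^{\varphi_j}]-\log\E[e^f]$. The partial derivative of $\Phi$ in $\varphi_j(y)$ is
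$$\alpha_j\Pr[X_{P_j}=y]\left(\frac{e^{\psi_j(y)}}{\E[e^f]}-\frac{e^{\varphi_j(y)}}{\E[e^{\varphi_j}]}\right),$$
which has the sign of $\psi_j(y)+c_j-\varphi_j(y)$. At the maximizer it is zero if $|\varphi_j(y)|<M$, non-negative if $\varphi_j(y)=M$, and non-positive if $\varphi_j(y)=-M$. In other words,
\begin{equation}\label{eq:clip}
\varphi_j=\max\{-M,\min\{M,\psi_j+c_j\}\}.
\end{equation}

Let $L$ be the Lipschitz constant of $f$ on the support of $X$, with respect to $d$. By Claim~\ref{cl:coupling}, the laws of the whole vector $X$ given $X_{P_j}=a$ and given $X_{P_j}=b$ can be coupled within distance $2d(a,b)$. Under this coupling the two values of $e^f$ are always within a factor $e^{2Ld(a,b)}$ of each other. Therefore $|\psi_j(a)-\psi_j(b)|\le2L\,d(a,b)$, and by \eqref{eq:clip} the same bound holds for $\varphi_j$. For $x,x'$ in the support of $X$, it follows that
$$|f(x)-f(x')|\le2L\sum_j\alpha_j\,d(x_{P_j},x'_{P_j})\le2\beta L\,d(x,x').$$
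So $L\le2\beta L$, which forces $L=0$. Then each $\psi_j$ is constant, and by \eqref{eq:clip} so is each $\varphi_j$.

For the second inequality we may assume $\nu\ll\mu$. Let $G_j=d\nu_{P_j}/d\mu_{P_j}$ and $G=\prod_jG_j^{\alpha_j}$, so that $\E[G]\le1$ by the first inequality. The variational formula for relative entropy gives
$$D(\nu\|\mu)\ge\E_{X\sim\nu}[\log G]-\log\E[G]\ge\sum_j\alpha_jD(\nu_{P_j}\|\mu_{P_j}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scp}]
Parts (a) and (b) are Lemma~\ref{lem:finner} with $\alpha_j=1/(2k)$ and $G_j=F_j^{2k}$. For (c), let $Y=\sum_jY_j$ and $s\in\R$. We use part (a), then the convexity of $y\mapsto e^{sy}$ on $[0,1]$, and then the AM--GM inequality:
$$\E\big[e^{sY/(2k)}\big]\le\prod_j\big(1+\E[Y_j](e^s-1)\big)^{1/(2k)}\le(1-p+pe^s)^{n/(2k)}.$$
For $s>0$, Markov's inequality gives
$$\Pr[Y\ge qn]\le\big(e^{-sq}(1-p+pe^s)\big)^{n/(2k)},$$
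and the infimum of the base over $s>0$ is $e^{-D(q\|p)}$. The lower tail follows in the same way with $s<0$. Optimality is shown in Appendix~\ref{app}.
\end{proof}

We end with the consequence for sparse reconstruction. For independent variables it holds with constant $1$~\cite{GP20}.

\begin{corollary}\label{cor:clue}
Let $P$ be a $\delta$-sparse random set. For every function $f$, the expected value of $\Var(\E_P[f])$ is at most $60\delta\Var(f)$ under negative regression, and at most $2\delta\Var(f)$ under the stochastic covering property.
\end{corollary}
\begin{proof}
The first bound is Corollary~\ref{cor:var}. For the second, assume $\E[f]=0$. Apply the entropy inequality of Lemma~\ref{lem:finner} to the possible values $A$ of $P$, with weights $\Pr[P=A]/(2\delta)$ and $\nu=(1+\epsilon f)\mu$. Since $D(\nu_A\|\mu_A)=\frac{\epsilon^2}{2}\Var(\E_A[f])+O(\epsilon^3)$, the claim follows as $\epsilon\to0$.
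\end{proof}

\appendix
\section{Limits of the Read-$k$ Bounds}\label{app}

\paragraph{The factor $2k$ is optimal.}
Take a path with $N$ edges, and replace each edge by two parallel edges of weights $p$ and $1-p$. The edge indicators of the random spanning tree are $(B_1,1-B_1,\ldots,B_N,1-B_N)$, where the $B_i$ are independent Bernoulli variables with mean $p\in(0,1)$. Each $B_i$ can be computed from either of two edges. Let the family consist of $k$ copies of $B_i$ read from the first edge and $k$ copies read from the second, for every $i$. This family is read-$k$, with $n=2kN$ and $Y=2k\sum_iB_i$.

Equality holds in Theorem~\ref{thm:scp}(a) for $F_j=Y_j$, both sides being $p^N$, and any exponent smaller than $2k$ would make the inequality false. Equality holds in (b) when $\nu$ is the point mass at $B_1=\cdots=B_N=1$. By Cram\'er's theorem,
$$\Pr[Y\ge qn]=\exp\Big(-(1+o(1))\frac n{2k}D(q\|p)\Big)\qquad\text{as }N\to\infty,$$
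and likewise for the lower tail, so (c) is sharp. Finally, $\Var(Y)=2kV$. This shows that the dependence on $k$ in Theorem~\ref{thm:nr} is optimal up to the constant, and for $k=1$ that Lemma~\ref{lem:disjoint} is sharp.

\paragraph{1-negative association is not enough.}
This condition~\cite{DLLSV25} requires $\E[fg]\le\E[f]\,\E[g]$ whenever $g$ is a non-decreasing function of one variable and $f$ is a non-decreasing function of the others. It is preserved by mixing distributions that have the same one-dimensional marginals, because $\E[g]$ is then the same for every component. Consider the equal mixture of the uniform distribution on $\{0,1\}^{2n}$ and the law of $(B_1,1-B_1,\ldots,B_n,1-B_n)$ for independent fair bits $B_j$. Both components satisfy the condition and have fair marginals, so the mixture satisfies it too. The functions $Y_j=X_{2j-1}\oplus X_{2j}$ form a read-1 family with $\E[Y]=3n/4$, and yet $\Pr[Y=n]\ge1/2$.

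\begin{thebibliography}{AJKPV22}
\small

\bibitem[AJKPV22]{AJKPV22} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham, and T.-D.~Vuong. Entropic independence: optimal mixing of down-up random walks. \emph{STOC}, 2022.

\bibitem[AP22]{AP22} R.~Adamczak and B.~Polaczyk. Concentration inequalities for some negatively dependent binary random variables. arXiv:2108.12636.

\bibitem[BBL09]{BBL09} J.~Borcea, P.~Br\"and\'en, and T.~M.~Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22, 2009.

\bibitem[BJ12]{BJ12} P.~Br\"and\'en and J.~Jonasson. Negative dependence in sampling. \emph{Scand. J. Statist.} 39, 2012.

\bibitem[CC09]{CC09} E.~Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} 19, 2009.

\bibitem[CGFS86]{CGFS86} F.~Chung, R.~Graham, P.~Frankl, and J.~Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43, 1986.

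\bibitem[CLL04]{CLL04} E.~Carlen, E.~Lieb, and M.~Loss. A sharp analog of Young's inequality on $S^N$ and related entropy inequalities. \emph{J. Geom. Anal.} 14, 2004.

\bibitem[CLL06]{CLL06} E.~Carlen, E.~Lieb, and M.~Loss. An inequality of Hadamard type for permanents. \emph{Methods Appl. Anal.} 13, 2006.

\bibitem[CMS24]{CMS24} P.~Caputo, F.~M\"unch, and J.~Salez. Entropy and curvature: beyond the Peres--Tetali conjecture. Preprint, 2024.

\bibitem[CS24]{CS24} P.~Caputo and J.~Salez. Entropy factorization via curvature. arXiv:2407.13457.

\bibitem[DH24]{DH24} Y.~Dikstein and M.~Hopkins. Chernoff bounds and reverse hypercontractivity on HDX. \emph{FOCS}, 2024. arXiv:2404.10961.

\bibitem[DHRT26]{DHRT26} N.~Das, M.~Hopkins, A.~Ray, and N.~Tung. Concentration on HDX: simplified and optimized. arXiv:2612.49723.

\bibitem[DLLSV25]{DLLSV25} S.~Duppala, G.~Z.~Li, J.~Luque, A.~Srinivasan, and R.~Valieva. Concentration of submodular functions and read-$k$ families under negative dependence. \emph{ITCS}, 2025. arXiv:2309.05554.

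\bibitem[DR98]{DR98} D.~Dubhashi and D.~Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms} 13, 1998.

\bibitem[ETR26]{ETR26} Entropy tensorisation from random restrictions: one influence criterion for colourings and mutual choices. arXiv:2612.48223.

\bibitem[Fin92]{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.

\bibitem[GLSS15]{GLSS15} D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47, 2015.

\bibitem[GP20]{GP20} P.~Galicza and G.~Pete. Sparse reconstruction in spin systems I: iid spins. arXiv:2010.10483.

\bibitem[GP24]{GP24} P.~Galicza and G.~Pete. Sparse reconstruction in spin systems II: Ising and other factor of IID measures. arXiv:2406.09232.

\bibitem[GV18]{GV18} K.~Garbe and J.~Vondr\'ak. Concentration of Lipschitz functions of negatively dependent variables. arXiv:1804.10084.

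\bibitem[PP14]{PP14} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.} 23, 2014.

\bibitem[PS97]{PS97} A.~Panconesi and A.~Srinivasan. Randomized distributed edge coloring via an extension of the Chernoff--Hoeffding bounds. \emph{SIAM J. Comput.} 26, 1997.

\bibitem[Sri01]{Sri01} A.~Srinivasan. Distributions on level-sets with applications to approximation algorithms. \emph{FOCS}, 2001.

\bibitem[SSV26]{SSV26} M.~Saks, A.~Srinivasan, and R.~Valieva. Concentration from product moments via an additional element of randomness. arXiv:2608.04125.

\end{thebibliography}
\end{document}
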